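\documentclass[12pt,fleqn,reqno]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\harm}{\Omega^1_{\rm harm}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
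\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Ginzburg--Landau equations on Riemann surfaces: bifurcation in all degrees and the number of solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Ginzburg--Landau equations on a line bundle of any degree $n\ge1$ over a compact Riemann surface of any genus $g$. We
\begin{itemize}
\item describe all solutions near the first bifurcation from the constant curvature ones, as critical points of an analytic deformation of the Abrikosov function on the $n$-fold symmetric product of the surface;
\item show that for $g\ge2$, away from self-duality, almost no divisor is a bifurcation point, which corrects a theorem of Chouchkov, Ercolani, Rayan and Sigal;
\item prove that, in the whole range where the normal state is not stable, there are at least $n+\min(n,g)+1$ solutions of lower energy, and at least $\sum_{k=0}^n(n-k+1)\binom{2g}{k}$ for a generic metric;
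\item show that the last bound is optimal for every Riemann surface, every degree and every Type II coupling.
\end{itemize}
\end{abstract}

\section{The Ginzburg--Landau Equations}\label{sec:intro}

Let $X$ be a compact connected Riemann surface of genus $g$, let $h$ be a smooth hermitian metric on $X$, and let $E_n$ be a unitary line bundle of degree $n\ge1$. For a section $\psi$ and a unitary connection $a$ on $E_n$, the Ginzburg--Landau equations read
\begin{align}\label{GLE}
\begin{cases}
-\Delta_a\psi=(\mu-\kappa^2|\psi|^2)\psi,\\
d^*da=\Im(\bar\psi\n_a\psi).
\end{cases}
\end{align}
Here $\n_a=d-ia$ locally, $-\Delta_a=\n_a^*\n_a$, and $\kappa,\mu>0$. Their solutions are the critical points of the energy
\begin{align}\label{energy}
\cE(\psi,a)=\int_X\Big(|\n_a\psi|^2+|da|^2+\frac{\kappa^2}{2}\big(|\psi|^2-\mu/\kappa^2\big)^2\Big)\,\omega,
\end{align}
where $\omega$ is the area form. The equations are invariant under the scaling
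\begin{align}\label{scaling}
(\psi,a,h,\mu)\mapsto(r^{-1/2}\psi,\,a,\,rh,\,\mu/r),\qquad r>0,
\end{align}
so that varying $\mu$ amounts to dilating the metric. The value $\kappa^2=1/2$ is the self-dual coupling, and $\kappa^2>1/2$ corresponds to Type II superconductors.

The solutions with $\psi=0$ are the \emph{normal states}. Their connections have constant curvature, $da=b\,\omega$, where
\[ b:=2\pi n/|X| \]
and $|X|$ is the area. They all have the same energy, $\cE_{\rm n}$. All other solutions are called \emph{irreducible}. Normal states begin to lose stability at $\mu=b$. On a flat torus, the solutions which appear at this point are Abrikosov's vortex lattices. We ask which solutions appear on a general surface, and how many there are for $\mu>b$.

We use the following notation and conventions:

$\lan f\ran:=|X|^{-1}\int_Xf\omega$ and $\|f\|^2:=\lan|f|^2\ran$;

$\p_a'$ and $\p_a''$ are the $(1,0)$ and $(0,1)$ parts of $\n_a$;

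$X^{(n)}$ is the $n$-fold symmetric product of $X$, that is, the compact complex manifold of effective divisors of degree $n$;

for $D\in X^{(n)}$, $(\phi_D,a_D)$ is a pair such that $a_D$ has constant curvature, $\p''_{a_D}\phi_D=0$, $\|\phi_D\|=1$, and $\phi_D$ has divisor $D$; it is unique up to gauge (Proposition \ref{prop:lin});

solutions are counted up to gauge equivalence, and their nondegeneracy and Morse index are understood modulo gauge (Section \ref{sec:normal});

the complex structure is fixed throughout, and the set of hermitian metrics carries the $C^\infty$ topology.

We define the \emph{Abrikosov function} $\beta$ on $X^{(n)}$ and two related quantities by
\begin{align}\label{beta}
\beta(D):=\lan|\phi_D|^4\ran,\qquad \eps:=\kappa^2-\tfrac12,\qquad \mu_1(D):=\tfrac12+\eps\beta(D).
\end{align}
Our first result describes the bifurcation at $\mu=b$. There is no condition on the degree, on the holomorphic structure or on $\kappa$.

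\begin{theorem}\label{thm:local}
For any $g$, $n$, $h$ and $\kappa$, there are $t_0,\delta_0>0$ and a real-analytic function $\beta_t(D)$ on $X^{(n)}\times(-t_0,t_0)$, with $\beta_0=\beta$, such that the following holds. The solutions $(\psi,a,\mu)$ of \eqref{GLE} with $0<\|\psi\|^2<t_0$ and $\mu<b+\delta_0$ are in one-to-one correspondence with the pairs $(D,t)\in X^{(n)}\times(0,t_0)$ satisfying
\begin{align}\label{bif-eq}
\big(\kappa^2-\tfrac12\big)\,d\beta_t(D)=0.
\end{align}
The solution corresponding to $(D,t)$ has $\|\psi\|^2=t$ and, in a suitable gauge,
\begin{align}
&\psi=\sqrt t\,\big(\phi_D+O(t)\big),\quad a=a_D+O(t),\quad *da=b+\tfrac t2(1-|\phi_D|^2)+O(t^2),\label{exp1}\\
&\mu=b+\mu_1(D)t+O(t^2),\qquad |X|^{-1}(\cE-\cE_{\rm n})=-\tfrac12\mu_1(D)t^2+O(t^3),\label{exp2}
\end{align}
uniformly in $D$ and in every $C^k$ norm. For each $t\in(0,t_0)$ there are at least $n+\min(n,g)+1$ such solutions. If $\kappa^2\ge1/2$ and $\mu$ is close enough to $b$, then \eqref{GLE} has no other irreducible solutions.
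\end{theorem}

We call $D$ a \emph{bifurcation divisor} if there are irreducible solutions $(\psi_j,a_j,\mu_j)$ with $\mu_j\to b$, $\|\psi_j\|\to0$ and $(\psi_j/\|\psi_j\|,a_j)\to(\phi_D,a_D)$ in $H^1$, up to gauge. For $\kappa^2=1/2$ equation \eqref{bif-eq} is void, and every divisor is a bifurcation divisor. For the other couplings we have

\begin{corollary}\label{cor:branch}
Let $\kappa^2\ne1/2$. Every bifurcation divisor is a critical point of $\beta$. From each nondegenerate critical point $D$ of $\beta$ there issues exactly one branch of solutions, parametrized by $t$. If also $\mu_1(D)\neq0$, these solutions are nondegenerate for small $t$. Their Morse index is the index of $\eps\beta$ at $D$ if $\mu_1(D)>0$, and is larger by one if $\mu_1(D)<0$.
\end{corollary}

In higher genus, the condition $d\beta(D)=0$ is always a restriction:

\begin{theorem}\label{thm:nonconst}
Let $g\ge2$. For every $n\ge 1$ and every metric $h$, the function $\beta$ is not constant. Hence, for $\kappa^2\neq1/2$, the bifurcation divisors lie in a proper real-analytic subset of $X^{(n)}$, which does not depend on $\kappa$.
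\end{theorem}

These statements extend and correct the main theorem of Chouchkov, Ercolani, Rayan and Sigal \cite[Theorem 1.1]{CERS}, whose paper brought the Abel--Jacobi map and the Abrikosov function into this problem. That theorem assumes that $1\le n\le g$, that the space of holomorphic sections of $(E_n,\p''_{a_D})$ is one-dimensional, and that $\mu_1(D)\ne0$. (In the notation used there, $\mu_1=\beta\,(\kappa^2-\kappa_c^2)$.) Theorem \ref{thm:local} needs none of these assumptions. However, the theorem in \cite{CERS} asserts that a branch issues from \emph{every} such $a_D$. The divisors with a one-dimensional space of sections form a dense open subset of $X^{(n)}$ when $n\le g$. So, for $g\ge2$ and any metric, this assertion holds if and only if $\kappa^2=1/2$. Remark \ref{rem:gap} locates the missing term.

Next we leave the neighbourhood of $\mu=b$. Let
\begin{align}\label{N}
N(g,n):=\sum_{k=0}^n(n-k+1)\binom{2g}{k}.
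\end{align}
This is the sum of the Betti numbers of $X^{(n)}$. For example, $N(g,1)=2g+2$, and $N(g,n)=4^g(n-g+1)$ for $n\ge2g-1$.

\begin{theorem}\label{thm:global}
(i) For every metric, every $\kappa$ and every $\mu>b$, equations \eqref{GLE} have at least $n+\min(n,g)+1$ irreducible solutions with $\cE<\cE_{\rm n}$.

(ii) Fix $\mu$ and $\kappa^2\ne1/2$. For a residual set of metrics, all irreducible solutions are nondegenerate. For a dense open subset of the metrics with $b<\mu$, there are, for each $j$, at least $\dim H^j(X^{(n)},\R)$ nondegenerate solutions of Morse index $j$ with $\cE<\cE_{\rm n}$. In particular there are at least $N(g,n)$ irreducible solutions.
\end{theorem}

The number $N(g,n)$ is the best possible one:

\begin{theorem}\label{thm:sharp}
Let $X$ be any compact Riemann surface and let $n\ge1$.

(i) For a dense open set of metrics, $\beta$ is a Morse function. For these metrics and all $\kappa^2\ne1/2$, the number of branches bifurcating at $\mu=b$ is finite, independent of $\kappa$, and at least $N(g,n)$.

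(ii) For a nonempty open set of metrics, this number equals $N(g,n)$.

(iii) For every $\kappa^2>1/2$ and every $\mu$, there is a nonempty open set of metrics with $b<\mu$ for which \eqref{GLE} has exactly $N(g,n)$ irreducible solutions.
\end{theorem}

For $g=0$ the two bounds in Theorem \ref{thm:global} coincide, so both are optimal. We do not decide whether the bound in Theorem \ref{thm:global}(i) is attained when $g\ge1$, nor whether Theorem \ref{thm:sharp}(iii) extends to $\kappa^2<1/2$.

For flat tori see \cite{TS,CSS}, and for non-compact hyperbolic surfaces see \cite{ESZ}. At $\kappa^2=1/2$ and $\mu>b$, the minimizers are parametrized by $X^{(n)}$ \cite{Bradlow,GP}; in particular they are degenerate. Their description by the pairs $(\phi_D,a_D)$ as $\mu\downarrow b$ is used in \cite{BM,MR}. The idea that leaving self-duality produces a potential on this moduli space is well known; see \cite{Stuart} for the plane and $\kappa^2$ near $1/2$.

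For general $\kappa$, Nagy \cite{Nagy} obtained one irreducible solution, the minimizer, for each $\mu>b$, and showed that there is none if $\mu\le b$ and $\kappa^2\ge1/2$. Nagy and Oliveira \cite{NO1} allowed kernels of any dimension. They constructed one, possibly discontinuous, branch on manifolds with $H^1=0$. For $g\ge1$ and $\kappa^2\ge1/2$, their result gives a sequence of minimizers bifurcating from some constant curvature connection. In \cite{NO2} they used the topology of the configuration space to find non-minimal solutions at $\kappa^2=1/2$. The number $n+\min(n,g)$ is the Lusternik--Schnirelmann category of $X^{(n)}$, computed in \cite{DDJ}.

We comment on the proofs. The dimension of the kernel of $\p_a''$ jumps as $a$ moves over the constant curvature connections. For this reason we do not expand around a single normal state. We factor out the amplitude of $\psi$, after which the linear problem has $X^{(n)}$ as a nondegenerate critical manifold, and the usual variational reduction (see \cite{AM}) applies. Theorem \ref{thm:nonconst} comes from continuing the identity $\beta={\rm const}$ analytically around the cycles of the Jacobian and applying stationary phase. The genericity statements follow the transversality scheme of \cite{Uhl}; the main point is that transversality can fail for \eqref{GLE} only if the metric is real-analytic somewhere. The metrics in Theorem \ref{thm:sharp}(ii) are obtained by attaching small bubbles to $X$.

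The paper is organized as follows. Sections \ref{sec:normal} and \ref{sec:lin} contain a priori bounds and the linear theory. Theorem \ref{thm:local} and Corollary \ref{cor:branch} are proved in Section \ref{sec:bif}, and Theorems \ref{thm:nonconst}--\ref{thm:sharp} in Sections \ref{sec:nonconst}--\ref{sec:sharp}. The dependence on the metric is studied in Appendix \ref{app:metric}, which uses a unique continuation result from Appendix \ref{app:uc}.

\section{The normal branch and a priori bounds}\label{sec:normal}

Fix a constant curvature connection $a^n$. Let $\harm$ be the space of real harmonic one-forms, $\sH^1$ the space of $H^1$ sections of $E_n$, and $\vec\sH^1$ the space of real co-exact $H^1$ one-forms, with the norm $\|d\alpha\|$. By the Hodge decomposition, every connection is gauge equivalent to one of the form
\[ a=a^n+\eta+\alpha,\qquad \eta\in\harm,\ \alpha\in\vec\sH^1 .\]
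The normal branch is given by $\psi=0$, $\alpha=0$. The remaining gauge group, $\cG\cong U(1)\times\Z^{2g}$, consists of the maps $\sigma:X\to U(1)$ with $\sigma^{-1}d\sigma$ harmonic. It acts by
\[ (\psi,\eta,\alpha)\mapsto(\sigma\psi,\ \eta-i\sigma^{-1}d\sigma,\ \alpha). \]
In estimates we use this action to keep $\eta$ in a fixed bounded set.

On the triples with $\psi\neq0$ the action is free and proper. The quotient is a real-analytic Hilbert manifold $\cC$. We give it the metric induced by the invariant quadratic form
\begin{align}\label{metric}
\|\n_{a^n+\eta}\dot\psi\|^2+\|\dot\psi\|^2+\|\dot\eta\|^2+\|d\dot\alpha\|^2.
\end{align}
Harmonic and co-exact forms depend only on the complex structure. We choose the connections $a^n$ for different metrics so that they differ by co-exact forms. Then the manifold $\cC$ does not depend on $h$.

Since $H^1\subset L^4$, the energy is analytic on $\cC$. Every variation of $(\psi,a)$ is the sum of one that preserves our gauge condition and a \emph{pure gauge} variation $(i\chi\psi,d\chi)$, with $\chi$ real. So the critical points of $\cE$ on $\cC$ are the classes of irreducible solutions, and null vectors of the Hessian solve the linearization of \eqref{GLE}. Both are smooth, by ellipticity, and the Hessian is a self-adjoint Fredholm operator. Nondegeneracy and Morse index refer to this Hessian.

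Write $\rho:=|\psi|^2$, $B:=*da$, $t:=\lan\rho\ran$ and $\cF:=(\cE-\cE_{\rm n})/|X|$. We recall the Weitzenb\"ock formula
\begin{align}\label{weitz}
\|\n_a\psi\|^2=2\|\p_a''\psi\|^2+\lan B\rho\ran .
\end{align}
Using it and $\lan B\ran=b$, and completing the square as in the Bogomolny argument, we get
\begin{align}
\cF&=\|\n_a\psi\|^2+\|d\alpha\|^2-\mu t+\tfrac{\kappa^2}2\lan\rho^2\ran\label{F1}\\
&=2\|\p_a''\psi\|^2+\big\|{*d\alpha}+\tfrac12(\rho-t)\big\|^2+\tfrac\eps2\lan\rho^2\ran+(b-\mu)t+\tfrac14t^2.\label{F2}
\end{align}
The second equation in \eqref{GLE} says that $\Im(\bar\psi\n_a\psi)=-{*dB}$. Its exterior derivative and the first equation give the standard identities (cf.\ \cite{JT})
\begin{align}\label{bochner}
\Delta B=\rho B-|\p_a'\psi|^2+|\p_a''\psi|^2,\qquad \tfrac12\Delta\rho=|\n_a\psi|^2-(\mu-\kappa^2\rho)\rho .
\end{align}

\begin{lemma}\label{lem:apriori}
Let $(\psi,a)$ be an irreducible solution and let $\phi:=\psi/\sqrt t$.

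(i) We have $t\le\mu/\kappa^2$ and $\|\n_a\phi\|^2\le\mu$. Moreover, $\phi$ and $\alpha/t$ are bounded in every $C^k$ norm, uniformly for bounded $\mu$ and for $h$ in a compact set of metrics.

(ii) If $\kappa^2\ge1/2$, then $t\le2(\mu-b)$.
\end{lemma}

\begin{proof}
(i) The equations are
\begin{align}\label{GLphi}
-\Delta_a\phi=(\mu-\kappa^2t|\phi|^2)\phi,\qquad d^*d(\alpha/t)=\Im(\bar\phi\n_a\phi).
\end{align}
The first one gives $\|\n_a\phi\|^2+\kappa^2t\lan|\phi|^4\ran=\mu$, and hence the two inequalities. By the Kato and Sobolev inequalities, $\phi$ is bounded in $L^4$. Pairing the second equation with $\alpha$, we find $\|d\alpha\|^2\le Ct\|\alpha\|_{L^4}\le C't\|d\alpha\|$. So $\alpha/t$, and then $\phi$, are bounded in $H^1$. Since $d^*\alpha=0$ and $H^1\subset L^p$ for all $p<\infty$, elliptic bootstrapping in \eqref{GLphi} gives the higher bounds.

(ii) This is due to Nagy \cite{Nagy}, and we recall the argument. By \eqref{bochner}, the function $y:=B+\rho/2-\mu$ satisfies $\Delta y=2|\p_a''\psi|^2+\rho y+\eps\rho^2\ge\rho y$. Testing with $\max(y,0)$ shows that $y\le0$. Now take the average.
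\end{proof}

\section{The linear problem}\label{sec:lin}

By \eqref{weitz}, $-\Delta_{a^n+\eta}\ge b$, and the eigenspace of $b$ is the kernel of $\p''_{a^n+\eta}$. We study these kernels for all $\eta$ at once. Identify $\harm$ with the complex space of antiholomorphic one-forms by $\eta\mapsto\eta^{0,1}$, and let
\[ \hat\cM:=\{(\phi,\eta)\in\sH^1\times\harm:\ \phi\ne0,\ \p''_{a^n}\phi-i\eta^{0,1}\phi=0\}. \]
The following facts are essentially classical.

\begin{proposition}\label{prop:lin}
(i) The holomorphic map $(\phi,\eta)\mapsto\p''_{a^n+\eta}\phi\in L^2$ is a submersion at each point of $\hat\cM$, and $\hat\cM$ is a complex manifold of dimension $n+1$.

(ii) Taking the divisor of $\phi$ gives a biholomorphic map $\hat\cM/(\R_+\times\cG)\to X^{(n)}$, where $\R_+$ acts by scaling $\phi$.

(iii) $\hat\cM$ is connected.
\end{proposition}

\begin{proof}
(i) Let $a=a^n+\eta$. The differential is $(\dot\phi,\dot\eta)\mapsto\p_a''\dot\phi-i\dot\eta^{0,1}\phi$. By the Riemann--Roch theorem it is Fredholm, of complex index $(n+1-g)+g$. Let $\theta$ be orthogonal to its range. Then $(\p_a'')^*\theta=0$, which together with $\p_a''\phi=0$ shows that $\bar\phi\theta$ is an antiholomorphic one-form. This form is also orthogonal to every $\dot\eta^{0,1}$. So it vanishes, and $\theta=0$.

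(ii) The group $\R_+\times\cG\cong\C^*\times\Z^{2g}$ acts freely, properly and holomorphically. On a coordinate disc, let $\phi_*$ be a nowhere vanishing solution of $\p''_{a^n}\phi_*=0$, and let $\chi_\eta$ be the primitive of $\eta^{0,1}$ vanishing at the centre. Then
\begin{align}\label{localform}
\phi=e^{i\chi_\eta}F\phi_*,
\end{align}
where $F$ is jointly holomorphic in the coordinate and in the point of $\hat\cM$. By the Weierstrass preparation theorem, the divisor map is holomorphic.

Given $D$, the bundle $\mathcal O(D)$ is smoothly isomorphic to $E_n$. By the Hodge decomposition, its $\bar\p$-operator becomes $\p''_{a^n}-i(\eta^{0,1}+\bar\p\chi)$ for some complex function $\chi$. Conjugation by $e^{i\chi}$ removes the last term. So the divisor map is onto.

If $(\phi,\eta)$ and $(\phi',\eta')$ have the same divisor, then $\sigma:=\phi'/\phi$ is smooth and nowhere zero, and $\sigma^{-1}\bar\p\sigma=i(\eta'-\eta)^{0,1}$. So $\log\sigma$ is locally harmonic. Hence $|\sigma|$ is constant, and $\sigma\in\R_+\times\cG$ maps the first pair to the second. Finally, a holomorphic bijection of complex manifolds is biholomorphic.

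(iii) The torus $\harm/\Z^{2g}$ is the Picard variety of bundles of degree $n$, and $D\mapsto[\eta]$ is the Abel--Jacobi map $\Phi$. The covering $\hat\cM/\C^*\to X^{(n)}$ is the pull-back by $\Phi$ of the universal covering of this torus. It is connected because $\Phi$ is onto on fundamental groups. Indeed, $p\mapsto\Phi(p+(n-1)p_0)$ induces an isomorphism on first homology (see \cite{GH}).
\end{proof}

In particular $\beta$ is real-analytic. Let $\rho_D:=|\phi_D|^2$. Let $G(x,p)$ be the symmetric Green function with $\Delta_xG(x,p)=4\pi(\delta_p-|X|^{-1})$, so that $G(x,p)-\log|x-p|^2$ is smooth in a local coordinate.

\begin{lemma}\label{lem:rho}
(i) $\rho_D(x)$ is smooth on $X^{(n)}\times X$. Locally it is $|P_D(x)|^2$ times a positive smooth function, where $P_D$ is the monic polynomial whose roots are the points of $D$ in a small coordinate disc.

(ii) If $D=p_1+\dots+p_n$, then $\rho_D$ is a constant multiple of $\exp\sum_iG(\cdot,p_i)$. In particular, $\Delta\log\rho_D=-2b$ on $X\setminus D$.

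(iii) For $v\in T_DX^{(n)}$, the function $\ell_v:=\p_v\log\rho_D$ is harmonic on $X\setminus D$. It is unbounded if $v\ne0$.
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{localform}, and (ii) is the Poincar\'e--Lelong formula. Differentiating $\Delta\log\rho_D=-2b$ shows that $\ell_v$ is harmonic. The coefficients of the polynomials $P_D$ at the distinct points of $D$ are coordinates on $X^{(n)}$. So if $v\ne0$, then at one of these points $P_D=z^k$ and $\p_vP_D$ is a nonzero polynomial of degree less than $k$. Near that point, $\ell_v=2\Re(z^{-k}\p_vP_D)+O(1)$.
\end{proof}

\section{Bifurcation analysis}\label{sec:bif}

Let $\tilde\cS$ be the set of $u=(\phi,\eta,\gamma)\in\sH^1\times\harm\times\vec\sH^1$ with $\|\phi\|=1$, and let $\cS:=\tilde\cS/\cG$. The substitution
\[ \psi=s\phi,\qquad \alpha=s\gamma,\qquad s=\sqrt t, \]
identifies $\cC$ with $\cS\times(0,\infty)$. For all real $s$ and $\delta$, define
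\begin{align*}
&V_s(u):=\Big(\sqrt2\,\p''_{a^n+\eta+s\gamma}\phi,\ \ {*d\gamma}+\tfrac s2(|\phi|^2-1)\Big),\\
&I_{s,\delta}(u):=\|V_s(u)\|^2+\delta\lan|\phi|^4\ran .
\end{align*}
The first component of $V_s$ lies in the space of $E_n$-valued $(0,1)$-forms of class $L^2$, and the second in the space of real $L^2$ functions of mean zero. Both $V$ and $I$ are analytic in all their arguments. By \eqref{F2},
\begin{align}\label{F3}
\cF=(b-\mu)t+\tfrac14t^2+t\,I_{s,\,\eps t/2}(u).
\end{align}

The set $\tilde\cM:=V_0^{-1}(0)$ consists of the points $(\phi,\eta,0)\in\tilde\cS$ with $(\phi,\eta)\in\hat\cM$. By Proposition \ref{prop:lin}, $\cM:=\tilde\cM/\cG$ is a compact analytic submanifold of $\cS$, which we identify with $X^{(n)}$.

For $m\in\tilde\cM$, let $\cN_m$ be the $L^2$-orthogonal complement of $T_m\tilde\cM$ in $T_m\tilde\cS$. For $w\in\cN_m$, let $u(m,w)$ be $m+w$ with its first component normalized. This map is analytic and $\cG$-equivariant. It identifies a bundle of small balls over $\cM$, taken in the metric \eqref{metric}, with a tubular neighbourhood $\cU$ of $\cM$ in $\cS$.

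\begin{proposition}\label{prop:red}
If $\cU$, and then $|s|$ and $|\delta|$, are small enough, then on each fibre of $\cU$ the function $I_{s,\delta}$ has a positive definite Hessian and exactly one critical point $u(D,s,\delta)$. This point is analytic in $(D,s,\delta)$, and its components $\phi$ and $\eta$ are even in $s$. Moreover,
\[ I_{s,\delta}(u(D,s,\delta))=\delta\,R(D,s,\delta), \]
where $R$ is analytic and even in $s$, and $R(D,0,0)=\beta(D)$.
\end{proposition}

\begin{proof}
At $m\in\tilde\cM$, the differential of $V_0$ is onto. For the first component this is Proposition \ref{prop:lin}(i); the constraint $\|\phi\|=1$ does not matter, because the radial direction lies in the kernel. The second component is $\dot\gamma\mapsto*d\dot\gamma$, which is an isomorphism. So $dV_0$ restricts to an isomorphism on $\cN_m$, and the fibre Hessian $2\|dV_0\,\cdot\,\|^2$ of $I_{0,0}$ at $w=0$ is coercive.

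Since $\cM$ is compact, $I_{s,\delta}$ is uniformly convex on all fibres when $\cU$, $s$ and $\delta$ are small. The analytic implicit function theorem gives the critical point, and convexity gives its uniqueness. The involution $(s,\gamma)\mapsto(-s,-\gamma)$ preserves $I$ and each fibre, which gives the parity statements.

The implicit function theorem also gives a zero of $V_s$ in each fibre. This zero minimizes $I_{s,0}$, so the critical value vanishes identically at $\delta=0$. It is therefore divisible by $\delta$. Its derivative in $\delta$ at $s=\delta=0$ is $\lan|\phi_D|^4\ran$.
\end{proof}

\begin{lemma}\label{lem:loc}
There is $\delta_0>0$ such that $\{u\in\cS:I_{0,0}(u)<2\delta_0\}\subset\cU$. If $t_0$ is small, then $u\in\cU$ for every solution with $0<t<t_0$ and $\mu<b+\delta_0$.
\end{lemma}

\begin{proof}
By \eqref{weitz},
\begin{align}\label{I00}
I_{0,0}(u)=2\|\p''_{a^n+\eta}\phi\|^2+\|d\gamma\|^2=\|\n_{a^n+\eta}\phi\|^2-b+\|d\gamma\|^2.
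\end{align}
Suppose $I_{0,0}(u_j)\to0$. Then $\gamma_j\to0$ and $\phi_j$ is bounded in $H^1$. Along a subsequence, $\eta_j\to\eta$ and $\phi_j$ converges in $L^2$. Since $\p''_{a^n+\eta}\phi_j\to0$ in $L^2$, formula \eqref{weitz} shows that $\phi_j$ converges in $H^1$. So $u_j$ tends to a point of $\cM$. This proves the first claim. For a solution, Lemma \ref{lem:apriori}(i) and \eqref{I00} give $I_{0,0}(u)\le\mu-b+Ct$, which proves the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The analytic function $R(D,s,\eps s^2/2)$ is even in $s$, so it is an analytic function $\beta_t(D)$ of $D$ and $t=s^2$. By \eqref{F3} and Proposition \ref{prop:red}, the critical points of $\cF$ in $\cU\times(0,t_0)$ correspond bijectively to those of
\begin{align}\label{W}
W(D,t):=(b-\mu)t+\tfrac14t^2+\tfrac\eps2\,t^2\beta_t(D).
\end{align}
The equation $d_DW=0$ is \eqref{bif-eq}. The equation $\p_tW=0$ determines $\mu$:
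\begin{align}\label{mu}
\mu=b+\tfrac t2+\tfrac\eps2\,\p_t\big(t^2\beta_t(D)\big).
\end{align}
For small $t_0$ this value lies in $(0,b+\delta_0)$. Together with Lemma \ref{lem:loc}, this gives the correspondence. Formulas \eqref{W} and \eqref{mu} give \eqref{exp2}.

By parity, $\phi-\phi_D=O(t)$ in $H^1$ and $a^n+\eta-a_D=O(t)$. By Lemma \ref{lem:apriori}(i), it follows that $a-a_D=O(t)$ in every $C^k$. The first equation in \eqref{GLphi} then gives $(\Delta_{a_D}+b)(\phi-\phi_D)=O(t)$ in every $C^k$, and so $\phi-\phi_D=O(t)$ in every $C^k$. Since $\phi_D$ is holomorphic, $\Im(\bar\phi_D\n_{a_D}\phi_D)=\frac12{*d\rho_D}$. Hence $dB=-\frac t2d\rho_D+O(t^2)$, which completes the proof of \eqref{exp1}.

Every smooth function on $X^{(n)}$ has at least $n+\min(n,g)+1$ critical points, by the cup product in Lemma \ref{lem:top} below. The last assertion of the theorem follows from Lemma \ref{lem:apriori}(ii).
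\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:branch}]
By Theorem \ref{thm:local}, $D$ is a bifurcation divisor if and only if $(D,0)$ is a limit of pairs $(D_j,t_j)$ with $t_j>0$ and $d\beta_{t_j}(D_j)=0$. This implies $d\beta(D)=0$. Near a nondegenerate critical point, the implicit function theorem gives a unique analytic curve $D(t)$ of solutions of \eqref{bif-eq}.

The fibre Hessian is positive definite, so $\cF$ has the same nullity and index as $W$. At $(D(t),t)$, using $d\beta_t=0$, we find
\[ \p_t^2W=\mu_1(D)+O(t),\quad \p_td_DW=O(t^2),\quad d_D^2W=\tfrac\eps2t^2\big(d^2\beta(D)+O(t)\big). \]
If $\mu_1(D)\ne0$, eliminating the $t$ direction changes the last block by $O(t^4)$. The claim follows.
\end{proof}

\begin{remark}\label{rem:gap}
In \cite[Section 5]{CERS}, the reduction is made at a fixed connection $a_D$, and the harmonic part $\eta$ of $a-a_D$ is one of the reduced variables. The correction to $s\phi_D$ is estimated there as $O(s^3)$. In fact it also contains a term of order $s|\eta|$, because the ground state of $-\Delta_{a_D+\eta}$ moves with $\eta$. This term contributes to the equation for $\eta$ at leading order. With it, the positive form $\lan|\eta|^2\rho_D\ran$ used there is replaced by the second order term of the lowest eigenvalue of $-\Delta_{a_D+\eta}$. That eigenvalue equals its minimum $b$ on all of $\Phi(X^{(n)})$, so the form has $2n$ null directions. Equation \eqref{bif-eq} is the solvability condition in these directions.
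\end{remark}

\section{Proof of Theorem \ref{thm:nonconst}}\label{sec:nonconst}

Suppose that $\beta\equiv c$. Consider, on $\hat\cM\times\hat\cM$, the function
\[ \big((\phi,\eta),(\phi',\eta')\big)\mapsto\big\lan(\overline{\phi'}\phi)^2\big\ran-c\,\big\lan\overline{\phi'}\phi\big\ran^2 . \]
It is holomorphic in the first argument and antiholomorphic in the second, and it vanishes on the diagonal. So all its Taylor coefficients vanish there. Since $\hat\cM$ is connected, it vanishes identically. Taking $\phi=\phi_D$ and $\phi'=\bar\sigma\phi_D$, we obtain
\begin{align}\label{polar}
\lan\sigma^2\rho_D^2\ran=c\,\lan\sigma\rho_D\ran^2\qquad\text{for all }\sigma\in\cG,\ D\in X^{(n)}.
\end{align}

The canonical system has no base points. By Bertini's theorem, the holomorphic one-forms with only simple zeros form a nonempty open set (see \cite{GH}). Harmonic forms with periods in $2\pi\mathbb Q$ are dense in $\harm$. So there is $\sigma\in\cG$ such that $-i\sigma^{-1}d\sigma$ is the real part of a holomorphic form with simple zeros $x_1,\dots,x_{2g-2}$. There is at least one such zero, because $g\ge2$.

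Locally $\sigma=e^{iS}$, and the critical points of $S$ are nondegenerate saddles at the $x_j$. The stationary phase formula \cite[Theorems 7.7.1 and 7.7.5]{Hor} gives, for every smooth $f$ and integers $k\to\infty$,
\[ \lan\sigma^kf\ran=\frac1k\sum_jc_j\,\sigma(x_j)^kf(x_j)+O(k^{-2}). \]
The constants $c_j$ are positive, since the Hessians have signature zero.

Choose $D$ disjoint from the $x_j$. Choose a sequence $k\to\infty$ along which $\sigma(x_j)^k\to1$ for all $j$; this is possible by Dirichlet's approximation theorem. Apply \eqref{polar} to $\sigma^k$ and multiply by $2k$. The left side tends to $\sum_jc_j\rho_D(x_j)^2>0$, and the right side is $O(1/k)$. This contradiction shows that $\beta$ is not constant. The second assertion follows from Corollary \ref{cor:branch} and the analyticity of $\beta$. \hfill$\Box$

\medskip
The restriction on the genus is necessary. For $n=1$, $\beta$ is constant on the round sphere and on flat tori, by symmetry.

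\section{Proof of Theorem \ref{thm:global}}\label{sec:global}

We use the following theorem of Macdonald \cite{Mac}. The ring $H^*(X^{(n)},\R)$ is generated by the classes of degree one pulled back by the Abel--Jacobi map $\Phi$, together with the class $\xi$ dual to the hypersurface $p_0+X^{(n-1)}$. Its Poincar\'e polynomial is the coefficient of $q^n$ in
\[ \frac{(1+xq)^{2g}}{(1-q)(1-x^2q)}. \]
Setting $x=1$, we see that its total dimension is $N(g,n)$.

\begin{lemma}\label{lem:top}
For $s>0$, the map $\iota:X^{(n)}\to\cC$, $D\mapsto(s\phi_D,a_D)$, is onto in real cohomology. The ring $H^*(X^{(n)},\R)$ contains a nonzero product of $n+\min(n,g)$ classes of positive degree.
\end{lemma}

\begin{proof}
The map $\Phi$ is the composition of $\iota$ with the map $\cC\to\harm/\Z^{2g}$, $(\psi,\eta,\alpha)\mapsto[\eta]$. So the generators of degree one lie in the image of $\iota^*$. The character $\sigma\mapsto\sigma(p_0)$ of $\cG$ defines a line bundle on $\cC$. Its pull-back to $X^{(n)}$ has the section $\phi_D(p_0)$, which by \eqref{localform} vanishes transversally along $p_0+X^{(n-1)}$. So $\xi$ lies in the image as well.

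For the second claim (cf.\ \cite{DDJ}), let $k=\min(n,g)$ and let $\theta$ be the pull-back by $\Phi$ of a K\"ahler class. Then
\[ \int_{X^{(n)}}\theta^k\xi^{n-k}=\int_{X^{(k)}}\theta^k>0, \]
because the Abel--Jacobi map of $X^{(k)}$ is generically an immersion for $k\le g$. The class $\theta^k$ is a sum of products of $2k$ classes of degree one. So some product of $2k+(n-k)$ classes is nonzero.
\end{proof}

Let $\mu>b$. By \eqref{F1}, $\cF(\iota(D))=(b-\mu)s^2+\frac12\kappa^2s^4\beta(D)$. We fix $s$ so small that this is negative for all $D$. For $c<0$ close to zero, the set $\cC^c:=\{\cF\le c\}$ then contains $\iota(X^{(n)})$. By Lemma \ref{lem:top},
\begin{align}\label{onto}
\iota^*:H^*(\cC^c,\R)\to H^*(X^{(n)},\R)\quad\text{is onto.}
\end{align}

By \eqref{F1}, $\mu\|\psi\|^2\ge|c|$ on $\cC^c$. So $\cC^c$ stays away from $\psi=0$ and is complete. The function $\cF$ is bounded below and satisfies the Palais--Smale condition on $\cC^c$ (cf.\ \cite[Lemma 3.1]{Nagy}). Indeed, a bound on \eqref{F1} bounds $\alpha$ in $H^1$ and $\psi$ in $L^4$, and then $\psi$ in $H^1$; and the gradient of $\cF$ is the sum of a linear isomorphism and a compact map.

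In this situation, for a regular value $c$, the following standard results hold (see \cite{Chang}). The number of critical points in $\cC^c$ exceeds the cup length of $\cC^c$. If they are all nondegenerate, then at least $\dim H^j(\cC^c,\R)$ of them have index $j$.

To prove (i), we may assume that there are finitely many critical points with $\cF<0$. Then there are regular values $c<0$ arbitrarily close to zero, and (i) follows from \eqref{onto} and Lemma \ref{lem:top}.

The first statement in (ii) is Proposition \ref{prop:bumpy} of Appendix \ref{app:metric}. For the metrics it provides, each $\cC^c$ with $c<0$ contains finitely many critical points. So we can again choose $c$ regular, and \eqref{onto} gives the required number of solutions of each index. These metrics are dense, by Baire's theorem. Finitely many nondegenerate critical points persist under small changes of the metric, with the same indices and with $\cF<0$. So the conclusion holds on a dense open set. \hfill$\Box$

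\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Part (i) follows from Proposition \ref{prop:morse}, Corollary \ref{cor:branch} and the Morse inequalities on $X^{(n)}$. For (ii) we need a metric for which $\beta$ is a Morse function with exactly $N(g,n)$ critical points; this property is open.

Fix a metric. For divisors $D$ of any degree $m\ge0$, let $\rho_D$ be as in Lemma \ref{lem:rho}, with $\rho_D=1$ for $m=0$. For positive measures $\nu,\nu'$ on $X$, define
\begin{align}\label{betanu}
\beta[\nu,\nu'](D):=\frac{\int\rho_D^2\,d\nu'}{\big(\int\rho_D\,d\nu\big)^2}.
\end{align}
This is smooth on $X^{(m)}$ if the support of $\nu$ has more than $m$ points. By Proposition \ref{prop:bubble}, such functions, with $m=n$ and finitely supported measures, are limits of multiples of Abrikosov functions. So (ii) is a consequence of

\begin{proposition}\label{prop:perfect}
There are finitely supported $\nu,\nu'$, with $\nu$ charging $n+1$ points, such that $\beta[\nu,\nu']$ is a Morse function on $X^{(n)}$ with $N(g,n)$ critical points.
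\end{proposition}

We shall add the point masses one at a time, by means of the next lemma.

\begin{lemma}\label{lem:pert}
Let $f\ge0$ and $F$ be smooth functions on a manifold $M$, and let $k\in\{1,2\}$. Assume that

(a) $S:=f^{-1}(0)$ is a submanifold, and the Hessian of $f$ is positive definite in the directions normal to it;

(b) $f|_{M\setminus S}$ and $F|_S$ are Morse functions, with $N_1$ and $N_2$ critical points;

(c) the critical points of $f^k+\tau F$, for $0<\tau\le1$, lie in a fixed compact set;

(d) if $k=2$, then the differential of $F$ on $M$ vanishes at no point of $S$.

\noindent Then for small $\tau>0$, $f^k+\tau F$ is a Morse function with $N_1+N_2$ critical points.
\end{lemma}

\begin{proof}
As $\tau\to0$, the critical points accumulate only at critical points of $f^k$. Near each of those outside $S$ there is exactly one, and it is nondegenerate. Near a point of $S$, choose coordinates $(y,z)$ with $f=|z|^2$, by the Morse--Bott lemma. Put $\delta=\tau^{1/(2k-1)}$ and $z=\delta\zeta$. The equations for a critical point become
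\[ F_y(y,\delta\zeta)=0,\qquad 2k|\zeta|^{2k-2}\zeta+F_z(y,\delta\zeta)=0 . \]
The second one shows that $\zeta$ stays bounded. At $\delta=0$, the first equation says that $y$ is critical for $F|_S$. The second then has a unique solution $\zeta$, which by (d) is nonzero if $k=2$. At this solution the Jacobian is block triangular and invertible. The implicit function theorem gives exactly one critical point near each critical point of $F|_S$, and it is nondegenerate.
\end{proof}

For $x\ne y$, the form $\p_p\big(G(x,p)-G(y,p)\big)\,dp$ is meromorphic, with simple poles at $x$ and $y$. So it has $2g$ zeros.

\begin{lemma}\label{lem:simple}
There are $x\neq y$ for which these zeros are simple.
\end{lemma}

\begin{proof}
Choose $(x,y)$ with the largest possible number of distinct zeros. For nearby pairs no zero can split. A zero of multiplicity $k$ is a simple zero of the $(k-1)$-st derivative, so it is a smooth function $p(x,y)$.

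Suppose $k\ge2$, and let $K:=\p_x\p_pG$. Differentiating the equation for $p(x,y)$ in $x$ and in $y$, we get $K(x,p(x,y))=K(y,p(x,y))=0$. In each variable, $K$ is meromorphic with a double pole, and so it has finitely many zeros. The first identity therefore shows that $p(x,y)$ does not depend on $y$, and the second that it does not depend on $x$. Then $K(\cdot,p)$ vanishes on an open set, which is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perfect}]
Fix $y$ and a nonempty open set $U\subset Y:=X\setminus\{y\}$ such that the conclusion of Lemma \ref{lem:simple} holds for all $x\in U$. Let $s_m:=\sum_{k\le m}\binom{2g}k$, so that $N(g,m)=s_0+\dots+s_m$.

\emph{Step 1: one point mass.} For $x\in U$ and $D=p_1+\dots+p_m\in Y^{(m)}$, $m\ge1$, let
\[ f_x(D):=\frac{\rho_D(x)}{\rho_D(y)}=\exp\sum_iH_x(p_i),\qquad H_x:=G(x,\cdot)-G(y,\cdot). \]
Then $f_x(D+D')=f_x(D)f_x(D')$. By Lemma \ref{lem:rho}(i), $f_x$ satisfies condition (a) with $S=x+Y^{(m-1)}$. We claim that outside $S$ it is Morse, with $\binom{2g}m$ critical points.

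Near a point of multiplicity $k$ in $D$, write $H_x=\Re\sum_lA_lz^l$. The power sums $\sum z_i^l$, $1\le l\le k$, of the $k$ nearby points serve as coordinates. The higher power sums are polynomials in these, without linear terms. So $D$ is critical if and only if $A_1=\dots=A_k=0$ at each of its points. As $\p H_x$ has simple zeros, this means that $D$ is a sum of $m$ distinct zeros of $\p H_x$. The Hessian of $\log f_x$ there is the direct sum of the nondegenerate Hessians of $H_x$. This proves the claim.

\emph{Step 2: the measure $\nu$.} We prove the following statement by induction on $l$. Given distinct $x_0,\dots,x_l\in U$ and finitely many weight vectors $e\in(0,\infty)^{l+1}$, there are $c_0,\dots,c_l>0$ such that, for each of these $e$ and each $m\le l$, the function $\sum_ic_ie_if_{x_i}$ is Morse on $Y^{(m)}$ with $s_m$ critical points.

For $m=0$, and so for $l=0$, there is nothing to prove. For $l\ge1$, choose $c_1,\dots,c_l$ by applying the induction hypothesis to $x_1,\dots,x_l$ and the weights $e_if_{x_i}(x_0)$. Then, for $1\le m\le l$, the function $F:=\sum_{i\ge1}c_ie_if_{x_i}$ is Morse on $x_0+Y^{(m-1)}$, with $s_{m-1}$ critical points.

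We apply Lemma \ref{lem:pert} with $k=1$ to $e_0f_{x_0}+\tau F$ on $Y^{(m)}$. To check (c), note that in a fixed punctured disc about $y$, all the $H_{x_i}$ have positive derivative in the radial direction towards $y$. Since $m\le l$, some $f_{x_i}(D)$ is positive. So if $D$ has a point in this disc, moving that point towards $y$ shows that $D$ is not critical. The lemma gives $\binom{2g}m+s_{m-1}=s_m$ critical points, and one small $\tau$ works for all $e$ and $m$. This completes the induction.

Now take $l=n$ and the weights $e_i=\exp\big((n-m)G(x_i,y)\big)$, $0\le m\le n$. Set
\[ \nu:=\sum_ic_i\delta_{x_i},\qquad \nu_m:=e^{(n-m)G(\cdot,y)}\nu . \]
For $1\le m\le n$, the function $f(D):=\rho_D(y)/\int\rho_D\,d\nu_m$ on $X^{(m)}$ satisfies (a) with $S=y+X^{(m-1)}$. Outside $S$ it is the reciprocal of $\sum_ic_ie_if_{x_i}$. So it is Morse there, with $s_m$ critical points.

\emph{Step 3: the measure $\nu'$.} We show by induction on $m\le n$ that there is a nonzero, finitely supported $\nu_m'$ for which $\beta[\nu_m,\nu'_m]$ is Morse on $X^{(m)}$ with $N(g,m)$ critical points. The case $m=0$ is trivial. Let $m\ge1$, and let $f$ and $S$ be as at the end of Step 2. After a small perturbation, $\nu'_{m-1}$ has no mass at $y$. By Lemma \ref{lem:rho}(ii), the function $F:=\beta[\nu_m,e^{-2G(\cdot,y)}\nu'_{m-1}]$ satisfies
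\[ F(y+D)=\beta[\nu_{m-1},\nu'_{m-1}](D),\qquad D\in X^{(m-1)}. \]
So $F|_S$ is Morse, with $N(g,m-1)$ critical points.

Next we arrange (d). For $z\notin D$ and $v\in T_DX^{(m)}$, we have $\p_v\log\beta[\nu_m,\delta_z]=2\ell_v(z)+C$, where $C$ does not depend on $z$. By Lemma \ref{lem:rho}(iii), the differentials of the functions $\beta[\nu_m,\delta_z]$ therefore span $T_D^*X^{(m)}$. By compactness, finitely many points $z_1,\dots,z_q$ suffice for all $D$. Put $F_\lambda:=F+\sum_j\lambda_j\beta[\nu_m,\delta_{z_j}]$. The set of $(\lambda,D)\in\R^q\times S$ with $dF_\lambda(D)=0$ is a manifold of dimension $q+(2m-2)-2m<q$. Its projection to $\R^q$ has measure zero. So there are small $\lambda_j>0$ for which $F_\lambda$ satisfies (d), while $F_\lambda|_S$ is still Morse with $N(g,m-1)$ critical points.

By Lemma \ref{lem:pert} with $k=2$, the function $f^2+\tau F_\lambda$ is Morse, with $s_m+N(g,m-1)=N(g,m)$ critical points. It has the form $\beta[\nu_m,\nu_m']$, because $f^2=\beta[\nu_m,\delta_y]$ and \eqref{betanu} is linear in $\nu'$. The case $m=n$ is the proposition.
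\end{proof}

It remains to prove (iii). Let $h$ be as in (ii) and let $\kappa^2>1/2$. Then $\mu_1>0$, so $\mu$ increases strictly along each of the $N(g,n)$ branches for small $t$. Fix $\mu$ with $\mu-b\in(0,\delta_0)$ small. By Lemma \ref{lem:apriori}(ii), Theorem \ref{thm:local} and Corollary \ref{cor:branch}, there are exactly $N(g,n)$ irreducible solutions, and they are nondegenerate.

These solutions persist, with local uniqueness, for metrics near $h$. Suppose that there were additional irreducible solutions for a sequence of metrics tending to $h$. By Lemma \ref{lem:apriori}(i) and local uniqueness, they would have $t\to0$, and a subsequence of the pairs $(\phi,\eta)$ would converge. By \eqref{GLphi}, the limit satisfies $-\Delta_{a^n+\eta}\phi=\mu\phi$, and $\Im(\bar\phi\n_{a^n+\eta}\phi)$ is orthogonal to $\harm$. So, by \eqref{I00}, $(\phi,\eta,0)$ is a critical point of $I_{0,0}$ with value $\mu-b\in(0,\delta_0)$. By Lemma \ref{lem:loc} it lies in $\cU$, where the only critical value is zero. This is a contradiction, so the count holds in a neighbourhood of $h$. Finally, the scaling \eqref{scaling} brings $\mu$ to any prescribed value. \hfill$\Box$

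\appendix

\section{Variation of the hermitian metric}\label{app:metric}

\subsection{Nondegeneracy of solutions}

\begin{proposition}\label{prop:bumpy}
Fix $\mu$ and $\kappa^2\ne1/2$. For a residual set of metrics, every irreducible solution of \eqref{GLE} is nondegenerate.
\end{proposition}

Write $h=\Lambda|dz|^2$ in a holomorphic coordinate, and let $\Delta_0$ be the flat Laplacian. We call $h$ \emph{nowhere analytic} if $\Lambda$ is real-analytic on no nonempty open set.

Such metrics are dense. Indeed, let $\vphi$ be a smooth, nowhere analytic function. On a given disc, $e^{\tau\vphi}h$ is analytic for at most one $\tau$. Using a countable base of discs, we see that it is nowhere analytic for all but countably many $\tau$.

\begin{lemma}\label{lem:analytic}
Let $\Lambda$ be nowhere analytic. Suppose that a smooth vector function $U$ satisfies, on an open set,
\[ \Delta_0U=\Lambda A(U)+Q(U,\n U),\qquad R(U)=0, \]
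where $A$, $Q$ and the scalar function $R$ are real-analytic. Then $R'(U)A(U)=0$ on this set.
\end{lemma}

\begin{proof}
We have $0=\Delta_0R(U)=\Lambda R'A+R'Q+R''(\n U,\n U)$. Near a point where $R'A\ne0$, this expresses $\Lambda$ as an analytic function of $(U,\n U)$. Substituting it in the equation, we obtain $\Delta_0U=\tilde Q(U,\n U)$ with $\tilde Q$ analytic. Smooth solutions of analytic elliptic systems are analytic \cite{Morrey}. So $U$ is analytic near the point, and then so is $\Lambda$, which is a contradiction.
\end{proof}

Put $r:=\mu/\kappa^2$, $\lambda:=2\kappa^2\neq1$, $f:=\frac12(r-\rho)$ and $T:=B^2-\lambda f^2$. A dot denotes the first variation along $(\dot\psi,\dot a)$. On the set $\{\rho>0\}$, we can use $\Im(\bar\psi\n_a\psi)=-{*dB}$ to write \eqref{bochner} as
\begin{align}\label{inv-sys}
\Delta_0f=\Lambda\lambda\rho f-\frac{|\n f|^2+|\n B|^2}\rho,\qquad
\Delta_0B=\Lambda\rho B-\frac{2\n f\cdot\n B}\rho,
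\end{align}
where $\rho=r-2f$ and the gradients are flat.

\begin{lemma}\label{lem:trans}
Let $h$ be nowhere analytic, let $(\psi,a)$ be an irreducible solution, and let $(\dot\psi,\dot a)$ solve the linearization of \eqref{GLE}. If $\dot T\equiv0$, then $(\dot\psi,\dot a)$ is pure gauge.
\end{lemma}

\begin{proof}
The section $\psi$ vanishes on no open set (Appendix \ref{app:uc}), and $\lan B\ran=b\ne0$. So the open set $\{\rho B\ne0\}$ is nonempty. By Proposition \ref{prop:uc}, it is enough to show that $\dot f=\dot B=0$ there. Suppose instead that $\rho B\ne0$ and $(\dot f,\dot B)\ne0$ on a disc.

The system \eqref{inv-sys} has the form required in Lemma \ref{lem:analytic}, with the vector field $A=\rho(\lambda f\p_f+B\p_B)$ on the $(f,B)$-plane. So does the system for $(f,B,\dot f,\dot B)$ formed by \eqref{inv-sys} and its linearization. Apply the lemma to the latter, with $R=dT(\dot f,\dot B)$. It gives $d(AT)(\dot f,\dot B)=0$, where $AT=2\rho(B^2-\lambda^2f^2)$. So the covectors
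\begin{align*}
&\tfrac12dT=B\,dB-\lambda f\,df,\\
&\tfrac14d(AT)=\rho B\,dB-(B^2-\lambda^2f^2+\lambda^2\rho f)\,df
\end{align*}
are linearly dependent. Since $B\ne0$, this means that on the disc
\[ B^2=P(f):=\lambda^2f^2+\lambda(1-\lambda)f(r-2f). \]
Now apply Lemma \ref{lem:analytic} to \eqref{inv-sys}, with $R=B^2-P(f)$. We get
\[ 0=2P(f)-\lambda fP'(f)=\lambda(1-\lambda)\,f\,\big[(2-\lambda)r+2(3\lambda-2)f\big]. \]
The right side is a nonzero polynomial in $f$. So $f$ is constant on the disc, and then so is $B$. The second equation in \eqref{inv-sys} gives $\rho B=0$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bumpy}]
Let $\mathcal O_j$ be the set of metrics for which all solutions with $\|\psi\|^2\ge1/j$ are nondegenerate. It is open, by Lemma \ref{lem:apriori}(i). It suffices to show that every nowhere analytic $h$ lies in its closure.

Let $\mathcal K\subset\cC$ be the compact set of solutions for $h$ with $\|\psi\|^2\ge1/j$. The energy for the metric $e^\vphi h$ is
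\[ \int_X\big(|\n_a\psi|^2+e^{-\vphi}B^2+e^\vphi\lambda f^2\big)\omega, \]
where all quantities are computed with $h$. Its mixed second derivative in the directions $\vphi$ and $(\dot\psi,\dot a)$ is $-\int\vphi\dot T\omega$. By Lemma \ref{lem:trans}, this cannot vanish for all $\vphi$ if $(\dot\psi,\dot a)$ is a nonzero null vector of the Hessian on $\cC$.

The Hessians are self-adjoint and Fredholm, and $\mathcal K$ is compact. So there are $\vphi_1,\dots,\vphi_q$ with the following property. If $\cE_c$ is the energy for $h_c:=\exp(\sum c_i\vphi_i)h$, then $(c,\psi,a)\mapsto d\cE_c(\psi,a)$ is transverse to the zero section on a neighbourhood of $\{0\}\times\mathcal K$. Its zeros there form a manifold of dimension $q$. By Lemma \ref{lem:apriori}(i), for small $c$ this manifold contains all solutions with $\|\psi\|^2\ge1/j$. So $h_c\in\mathcal O_j$ for every small regular value $c$ of the projection to $\R^q$. Sard's theorem completes the proof.
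\end{proof}

\subsection{Nondegeneracy of the Abrikosov function}

The function $\beta$ does not change when $h$ is multiplied by a constant. Every metric with the same area as $h$ has the form $\Lambda_\vphi h$, where
\[ \Lambda_\vphi:=1-\frac1{2b}\Delta\vphi>0 . \]
We call such $\vphi$ \emph{admissible}. By Lemma \ref{lem:rho}(ii), passing to this metric replaces $\rho_D$ by a multiple of $e^\vphi\rho_D$. So its Abrikosov function is
\begin{align}\label{betaphi}
\beta^\vphi=|X|\,\beta[m_1(\vphi),m_2(\vphi)],\qquad m_k(\vphi):=e^{k\vphi}\Lambda_\vphi\,\omega .
\end{align}

\begin{proposition}\label{prop:morse}
For a dense open set of metrics, $\beta$ is a Morse function.
\end{proposition}

\begin{proof}
Openness follows from \eqref{betaphi}. The derivative of $\beta^\vphi(D)$ at $0$ in the direction $\vphi$ is $\lan\vphi\,\Gamma_D\ran$, where
\[ \Gamma_D:=\Big(2-\frac\Delta{2b}\Big)\rho_D^2-2\beta(D)\Big(1-\frac\Delta{2b}\Big)\rho_D . \]
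We claim that $\p_v\Gamma_D\not\equiv0$ whenever $d\beta(D)=0$ and $v\ne0$. Granting this, compactness gives a finite-dimensional space of functions $\vphi$ such that $(\vphi,D)\mapsto d\beta^\vphi(D)$ is transverse to the zero section for small $\vphi$. Density then follows from Sard's theorem.

To prove the claim, write $\rho=\rho_D$, $\beta=\beta(D)$, $L=\log\rho$ and $\ell=\ell_v$. On $X\setminus D$ we have $\p_v\rho=\rho\ell$, $\Delta\ell=0$ and $\Delta L=-2b$. Using these and $\p_v\beta=0$, we compute
\[ \frac b\rho\,\p_v\Gamma_D=(2\rho-\beta)\big(4b\ell-2\n L\cdot\n\ell\big)-(4\rho-\beta)|\n L|^2\ell . \]
Let $\chi:=\max(2\rho-\beta,0)$. This function vanishes near $D$. It is not identically zero, because $\beta=\lan\rho^2\ran\le\max\rho$. Integration by parts gives
\[ -\big\lan\chi^2\,\n L\cdot\n(\ell^2)\big\ran=\big\lan\ell^2\big(4\rho\chi|\n L|^2-2b\chi^2\big)\big\ran, \]
and therefore
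\[ \Big\lan\frac{b\chi\ell}\rho\,\p_v\Gamma_D\Big\ran=\big\lan\ell^2\big(2b\chi^2+\beta\chi|\n L|^2\big)\big\ran . \]
If this were zero, the harmonic function $\ell$ would vanish on an open set, and hence on $X\setminus D$. This contradicts Lemma \ref{lem:rho}(iii).
\end{proof}

\subsection{Metrics with bubbles}

\begin{proposition}\label{prop:bubble}
Let $\nu,\nu'$ be nonzero, finitely supported positive measures, with $\nu$ charging more than $n$ points. Then $\beta[\nu,\nu']$ is a limit in $C^\infty(X^{(n)})$ of positive multiples of functions $\beta^\vphi$, with $\vphi$ admissible.
\end{proposition}

\begin{proof}
Let $\vphi_0$ be admissible, and let $x\in X$, $c>0$ and $k\in\{1,2\}$. We claim that there is a sequence of admissible $\vphi$ along which, weakly,
\[ m_k(\vphi)\to m_k(\vphi_0)+c\,\delta_x,\qquad\text{and also}\quad m_1(\vphi)\to m_1(\vphi_0)\ \text{ if }k=2. \]
Take a coordinate $z$ centred at $x$ and a cut-off function $\chi$ equal to one near $x$. For $\delta>0$ and $0<\tau\le1$, put
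\[ \vphi:=\vphi_0-\delta\chi\log(|z|^2+\tau^2). \]
We have $\Delta_0\log(|z|^2+\tau^2)=4\tau^2/(|z|^2+\tau^2)^2>0$. So $\vphi$ is admissible for small $\delta$, uniformly in $\tau$.

For fixed $\delta$, the $m_k(\vphi)$-mass of $\{|z|<\tau\}$ is at least a positive constant times $\tau^{-2k\delta}$, which tends to infinity as $\tau\to0$. For $\tau=1$ and small $\delta$, the total mass is close to that of $m_k(\vphi_0)$. So we can choose $\tau=\tau(\delta)$ such that the total mass exceeds that of $m_k(\vphi_0)$ by exactly $c$. As $\delta\to0$, $\vphi\to\vphi_0$ in $C^2$ away from $x$. Hence the excess mass concentrates at $x$.

The total mass of $m_0(\vphi)$ is always $|X|$, so $m_0(\vphi)$ develops no atom at $x$. By the Cauchy--Schwarz inequality, $m_1(O)^2\le m_0(O)\,m_2(O)$ for every open set $O$. So if $k=2$, then $m_1(\vphi)$ develops no atom either. This proves the claim.

Using the claim repeatedly with $k=1$, we approximate $\omega+C\nu$ by measures $m_1(\vphi)$, for any $C>0$. Taking $C$ large, we find $\vphi_0$ such that a multiple of $m_1(\vphi_0)$ is as close to $\nu$ as we wish. Using the claim repeatedly with $k=2$, we then approximate the pair $(m_1(\vphi_0),\,m_2(\vphi_0)+C'\nu')$, with $C'$ large. So suitable multiples of $m_1(\vphi)$ and $m_2(\vphi)$ converge weakly to $\nu$ and $\nu'$. Since $\rho_D(x)$ is smooth on $X^{(n)}\times X$, this implies convergence of \eqref{betanu} in $C^\infty$.
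\end{proof}

\section{Unique continuation}\label{app:uc}

We use Aronszajn's theorem \cite{Aron} in the following form. If a smooth vector function $W$ on a disc satisfies $|\Delta_0W|\le C(|W|+|\n W|)$ and vanishes to infinite order at a point, then $W\equiv0$. In particular, the section $\psi$ of an irreducible solution has no zero of infinite order.

\begin{proposition}\label{prop:uc}
Let $(\dot\psi,\dot a)$ be a smooth solution of the linearization of \eqref{GLE} at an irreducible solution. If $\dot\rho=\dot B=0$ on a nonempty open set, then $(\dot\psi,\dot a)$ is pure gauge on $X$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the open set of points near which $(\dot\psi,\dot a)=(i\chi\psi,d\chi)$ for some smooth real $\chi$. The function $\chi$ is unique, so it is defined on all of $\Omega$.

The set $\Omega$ contains every open set on which $\rho>0$ and $\dot\rho=\dot B=0$. Indeed, $\dot\psi=i\chi\psi$ there, and linearizing $\Im(\bar\psi\n_a\psi)=-{*dB}$ gives $\rho(d\chi-\dot a)=0$. In particular $\Omega\ne\emptyset$.

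Write $\p_a'\psi=q\,dz$ locally, and let $Z:=\{\psi=q=0\}$. This set is finite. Indeed, at a zero of $\psi$ the leading Taylor polynomial is harmonic, so it equals $c_1z^k+c_2\bar z^k$. If $c_1\ne0$, then $q\neq0$ in a punctured neighbourhood. If $c_1=0$, then $\psi\ne0$ in a punctured neighbourhood.

We show that every $x\in\overline\Omega\setminus Z$ belongs to $\Omega$. If $\psi(x)\ne0$, this follows from Aronszajn's theorem applied to the linearization of \eqref{inv-sys}.

Suppose $q(x)\ne0$. On a small disc about $x$, subtract a pure gauge variation so that $\dot q=\theta q$ with $\theta$ real. After this, $(\dot\psi,\dot a)$ vanishes on the part of $\Omega$ in the disc. Let $W:=(\theta,\dot\psi,\dot B)$, and write $a=a_z\,dz+a_{\bar z}\,d\bar z$. The first equation in \eqref{GLE} reads
\[ 4(\p_{\bar z}-ia_{\bar z})q=-\Lambda(\mu-\kappa^2\rho+B)\psi . \]
Linearizing it and dividing by $q$, we get
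\[ \dot a_{\bar z}=-i\p_{\bar z}\theta+MW, \]
where $M$ is real-linear with smooth coefficients. Now $4\p_z\dot a_{\bar z}=\operatorname{div}\dot a+i\Lambda\dot B$. Taking real and imaginary parts, we see that $\dot a$, $\operatorname{div}\dot a$ and $\Delta_0\theta$ are all $O(|W|+|\n W|)$. The linearizations of the first equation in \eqref{GLE} and of the first identity in \eqref{bochner} then give the same bound for $\Delta_0\dot\psi$ and $\Delta_0\dot B$. By Aronszajn's theorem, $W=0$ on the disc, and then $\dot a=0$. So $x\in\Omega$.

Since $X\setminus Z$ is connected, $\Omega\supset X\setminus Z$. The form $\dot a$ is then closed on $X$, and near a point of $Z$ the function $\chi$ differs by a constant from a smooth primitive of $\dot a$. So $\chi$ extends smoothly, and $\Omega=X$.
\end{proof}

\end{document}
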